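\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,times}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\operatorname{{\bf E}}}
\renewcommand{\Pr}{\operatorname{{\bf Pr}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}

\title{Deterministic Multiplicative Counting to Exponential Precision\\
for Juntas of Degree-$2$ Gaussian Polynomial Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
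Fix $k$. Given a Boolean function $g$ on $k$ bits and degree-$2$ polynomials $q_1,\dots,q_k$ in $n$ variables, we show how to approximate
\[
\Pr_{x\sim N(0,1)^n}[g(\sign(q_1(x)),\dots,\sign(q_k(x)))=1]
\]
within a \emph{multiplicative} factor $1\pm\eps$, deterministically, in time polynomial in the input length and in $\log(1/\eps)$. No lower bound on the probability is assumed. De, Diakonikolas and Servedio gave an additive approximation in time exponential in $1/\eps$. To our knowledge no polynomial-time multiplicative approximation was known for general fixed $k$, even with randomness.

The same guarantee holds for any semialgebraic condition on $q_1,\dots,q_k$, and for Lebesgue volume. In particular, the volume of an intersection of $k$ ellipsoids in $\R^n$ can be computed to polynomially many digits in deterministic polynomial time. We also obtain a sampler for the conditioned Gaussian. Both restrictions in the theorem are needed: the problem is NP-hard when $k$ is unbounded, and it is NP-hard for a single polynomial of degree $3$.

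The proof writes the probability as an integral of a semialgebraic function of $2k+2$ variables, and evaluates that integral by a quadrature rule whose nodes move semialgebraically with the remaining variables.
\end{abstract}

\section{Introduction}

A basic task in derandomization is to estimate, without random bits, the probability that a simple function accepts a random input. One much-studied class consists of the \emph{polynomial threshold functions} (PTFs) $\sign(q(x))$, where $q$ has low degree, and of Boolean functions of a few of them.

De, Diakonikolas and Servedio \cite{DDS13b} treated arbitrary functions of $k$ degree-$2$ PTFs. The core of their work is an algorithm for Gaussian inputs, which achieves additive error $\eps$ in time $\poly(n)\cdot 2^{\poly(2^k/\eps)}$. They transfer it to the Boolean cube by a regularity lemma. They aim for additive error because on the cube it is NP-hard even to decide whether one degree-$2$ PTF is satisfiable.

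An additive estimate says nothing about an event of probability $2^{-n}$. Events of that size are common in high dimension: the volume of a typical body, or the probability of a large deviation, is on this scale. The hardness argument for the cube does not apply to Gaussian inputs. This leaves the question of whether the Gaussian problem can be solved with relative error, and of how the cost must depend on $\eps$. We answer both.

\subsection{Our main result.}

Throughout, polynomials have rational coefficients and $L\ge n$ is the bit length of the input. The probability to be estimated can be doubly exponentially small in $L$, so we report its logarithm.

\begin{theorem}\label{thm:main}
[Multiplicative counting for functions of degree-$2$ PTFs over Gaussians]
For every fixed $k$ there is a deterministic algorithm with the following guarantee. Its input is a function $g:\{-1,1\}^k\to\{-1,1\}$, polynomials $q_1,\dots,q_k$ of degree at most $2$ on $\R^n$, and $0<\eps<1/2$. Let
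\[
p=\Pr_{x\sim N(0,1)^n}[g(\sign(q_1(x)),\dots,\sign(q_k(x)))=1].
\]
In time $\poly(L,\log(1/\eps))$ the algorithm decides whether $p=0$, and if $p>0$ it outputs a rational number within $\eps$ of $\ln p$.
\end{theorem}

We prove a more general statement. The function $g$ may be replaced by any Boolean formula $\psi$ in polynomial inequalities on the values $q_1(x),\dots,q_k(x)$. The number of these inequalities and their degrees are unrestricted. We write $\gamma$ for the measure $N(0,1)^n$.

\begin{theorem}\label{thm:general}
[Gaussian measure, volume and sampling]
Fix $k$, and let $S=\{x\in\R^n:\psi(q_1(x),\dots,q_k(x))\}$. Each of the following can be done in time $\poly(L,\log(1/\eps))$.
\begin{enumerate}
\item Deterministically decide whether $\gamma(S)=0$, and otherwise compute $\ln\gamma(S)$ within $\eps$.
\item Do the same for $\vol(S\cap\{\|x\|^2\le R\})$, where the rational $R>0$ is part of the input.
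\item If $\gamma(S)>0$, use random bits to output a rational point whose law is within total variation distance $\eps$ of the law of $\theta\lfloor X/\theta\rfloor$. Here $X$ is a standard Gaussian conditioned on $S$, the floor is coordinatewise, and $\theta\le\eps$ is a power of $2$ chosen by the algorithm.
\end{enumerate}
\end{theorem}

An ellipsoid with an $L$-bit description lies in a ball of radius $2^{\poly(L)}$, so we obtain:

\begin{corollary}
For fixed $k$, the volume of the intersection, or of the union, of $k$ ellipsoids in $\R^n$ can be approximated within a factor $1\pm\eps$ in deterministic time $\poly(L,\log(1/\eps))$.
\end{corollary}

Neither hypothesis of Theorem~\ref{thm:main} can be dropped.

\begin{theorem}\label{thm:hard}
[Limits]
\begin{enumerate}
\item If $k$ is part of the input, deciding whether $p>0$ is NP-hard. Under the Exponential Time Hypothesis, the exponent of $L$ in Theorem~\ref{thm:main} cannot be $o(k)$.
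\item For a single polynomial $q$ of degree $3$, approximating $\Pr_{x\sim N(0,1)^n}[q(x)\ge0]$ within a factor $2$ is NP-hard, even when this probability is at least $2^{-\poly(n)}$.
\end{enumerate}
\end{theorem}

Our exponent is far larger than the lower bound in part~(1), since the algorithm nests about $2k$ rounds of quantifier elimination. We do not know whether it can be made polynomial in $k$. For constant additive error, the algorithm of \cite{DDS13b} has a better dependence on $n$. Our results concern continuous inputs only, and they do not improve additive counting on the cube.

\smallskip\noindent{\bf Previous work.}
For one degree-$2$ Gaussian PTF, \cite{DDS13a} achieves additive error $\eps$ in time $\poly(n/\eps)$. Canonne, De and Servedio \cite{CDS20} gave multiplicative counting and sampling algorithms for that case. A single quadratic form can be diagonalized, which makes the problem resemble knapsack counting. Several forms usually have no common diagonalization.

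De and Servedio \cite{DS14} extended additive counting to all constant degrees. Pseudorandom generators give further additive algorithms, for Gaussian PTFs \cite{Kan15,OST20,KM22}, for functions of them \cite{YZ25}, and for thresholds of many halfspaces \cite{QYZZ26}. No generator can give Theorem~\ref{thm:main}, because a sample space that $\eps$-fools even a single Gaussian halfspace in a known direction has $\Omega(1/\eps)$ points.

The volume of a convex body has a randomized approximation scheme with polynomial dependence on $1/\eps$ \cite{DFK91}. It has no deterministic one in the oracle model \cite{BF87}. Deterministic schemes are known for special families such as truncated cubes \cite{Gun26}. The sets in Theorem~\ref{thm:general} need not be convex or connected.

The closest results in spirit are Barvinok's polynomial-time feasibility test for a fixed number of homogeneous quadratic equations \cite{Bar93} and its extension by Grigoriev and Pasechnik \cite{GP05}, which we use. Theorem~\ref{thm:general} is a counting counterpart of these decision results.

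\subsection{Techniques.}

The algorithm of \cite{DDS13b} rests on a central limit theorem, whose error is polynomial in its parameters. To reach exponential precision we use an exact formula instead. There are three steps.

\paragraph{Step (i): Integration in fixed dimension.}
We show that a bounded semialgebraic function of a fixed number of variables can be integrated to $P$ bits in time polynomial in $P$, in the degrees and in the coefficient lengths. In one variable the method is classical: cut the interval at the real parts of the complex singularities, and refine geometrically towards the cuts. In several variables the singularities lie along curved hypersurfaces, and covering their neighborhoods by boxes can take exponentially many boxes. We therefore let the cuts and the quadrature nodes depend semialgebraically on the other variables. Each term of the quadrature sum is then a semialgebraic function of one variable fewer, and we recurse.

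Decompositions of this kind are related to the complex cells of Binyamini and Novikov \cite{BN19}. Lairez, Mezzarobba and Safey El Din \cite{LMS19} compute semialgebraic volumes to high precision through differential equations. We need a bound that is polynomial in the degree and coefficient length as well as in the precision, so we give a full proof.

\paragraph{Step (ii): From $n$ dimensions to $2k+2$.}
The joint characteristic function of $k$ quadratic forms is the inverse square root of a determinant. This fact is classical; see \cite{Imh61}, and \cite{GS12,BR22} for uses with several forms. Ordinary Fourier inversion multiplies the determinant by a factor $e^{-it\cdot y}$, which oscillates exponentially often at the precision we need. We avoid that factor by passing to the sphere and smoothing with Cauchy noise. The homogeneity of the Cauchy kernel moves both the smoothing and the oscillation \emph{inside} the determinant. What remains is a semialgebraic integrand of degree $O(n)$.

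\paragraph{Step (iii): From additive to relative error.}
By \cite{GP05}, a set defined through $k$ quadratics either is null or contains a ball of radius $2^{-\poly(L)}$. This lets us locate the first thin shell around the origin that meets $S$ in positive volume. We factor out the Gaussian density on that shell. The remaining integral is at least $2^{-\poly(L)}$, so Step~(ii) determines it to relative error $\eps$.

\subsection{Organization.}
Section~\ref{sec:prelim} collects background. Sections~\ref{sec:integrate}, \ref{sec:reduce} and~\ref{sec:relative} carry out the three steps. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Definitions, Notation and Useful Background}\label{sec:prelim}

\paragraph{Formulas.}
We set $\sign(z)=1$ if $z\ge0$ and $\sign(z)=-1$ otherwise. A \emph{formula} is a Boolean combination of \emph{atoms} $p\ge0$, where $p$ is an integer polynomial. Every formula in this paper has a bounded number of variables. Its polynomials are written densely, so their degrees are at most the length of the formula. A semialgebraic function is given by a formula for its graph. We write $\one_\psi$ for the indicator of the set defined by $\psi$.

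Given $q_1,\dots,q_k$, we put
\[
\Phi(x)=(\|x\|^2,q_1(x),\dots,q_k(x)),
\]
and we allow $\psi$ to refer to all $k+1$ coordinates $v_0,\dots,v_k$ of $\Phi$. After clearing denominators and adjusting $\psi$, we may assume that the $q_j$ have integer coefficients.

\paragraph{The model.}
We count bit operations. A precision parameter $P$ is given in unary. The notation $\poly$ stands for a polynomial in the input length, $P$ and $\log(1/\eps)$, which may depend on the fixed parameters $k$ and $m$. Since these parameters are fixed, an algorithm may use such bounds as known quantities.

\paragraph{Real algebraic geometry.}
We use the following standard algorithms \cite{Col75,SS83}; see also \cite[Chapters 11, 14 and 16]{BPR06}.

\begin{fact}\label{fact:cad}
When the total number of variables is fixed, the following can be done in deterministic polynomial time.
\begin{enumerate}
\item Eliminate the quantifiers from a first-order formula over the reals.
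\item Given a semialgebraic $Z\subseteq\R^{m-1}\times\R$ with finite fibers, and an index $i$, compute a formula for the graph of the partial function that sends $t$ to the $i$-th smallest point of the fiber over $t$.
\item Compute formulas for the connected components of a semialgebraic set.
\end{enumerate}
\end{fact}

Item (2) is read off from a cylindrical algebraic decomposition adapted to $Z$. Determinants, resultants and squarefree parts of polynomials in a fixed number of variables are also computable in polynomial time.

\begin{theorem}[{\cite[Theorem 1.2]{GP05}}]\label{thm:gp}
Let $Q:\R^n\to\R^K$ have integer components of degree at most $2$. Let $F\in\Z[y_1,\dots,y_K]$ have degree at most $D$, and let all coefficients have at most $b$ bits. Every connected component of $\{x:F(Q(x))=0\}$ contains a point with a real univariate representation of degree $(Dn)^{O(K)}$ and coefficient length $b(Dn)^{O(K)}$.
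\end{theorem}

Such a representation writes the coordinates as $g_i(\alpha)/g_0(\alpha)$, where $\alpha$ is a root of an integer polynomial, the $g_i$ are integer polynomials, and $g_0(\alpha)\ne0$. The usual upper and lower bounds for nonzero algebraic numbers show that the point has norm at most $2^{b(Dn)^{O(K)}}$. This is the only consequence we use.

\paragraph{Anti-concentration.}

\begin{lemma}\label{lem:anti}
Let $F\in\Z[x_1,\dots,x_n]$ be nonzero and of degree at most $D$, where $D\ge1$. For every integer $\lambda\ge1$ and every $\eta>0$,
\[
\vol\{x:\|x\|\le\lambda,\ |F(x)|\le\eta\}\le O(D)\,(3\lambda)^n\,\eta^{1/D}.
\]
\end{lemma}

\begin{proof}
Replacing $F(x)$ by $F(\lambda x)$ reduces to $\lambda=1$. The Carbery--Wright inequality \cite{CW01} states that $\gamma\{|F|\le\eta\,\|F\|_{L^2(\gamma)}\}\le O(D)\eta^{1/D}$. A monomial $cx^\alpha$ of top degree in $F$ gives the coefficient $c\sqrt{\alpha!}$ in the orthonormal Hermite expansion of $F$, so $\|F\|_{L^2(\gamma)}\ge1$. Finally, the density of $\gamma$ is at least $3^{-n}/2$ on the unit ball.
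\end{proof}

\section{Integrating a semialgebraic function to exponential precision}\label{sec:integrate}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:integrate}
For every fixed $m$ there is a deterministic polynomial-time algorithm {\bf Integrate} which, given a semialgebraic function $f:[0,1]^m\to[-1,1]$ and $P$, outputs a rational number within $2^{-P}$ of $\int f$.
\end{theorem}

By rescaling, the theorem also applies to boxes with side lengths $2^{\poly}$ and to functions bounded by $2^{\poly}$.

\subsection{A quadrature rule for a strip.}

\begin{lemma}\label{lem:rule}
Given integers $J,M\ge2$, one can compute rational nodes $s_\nu\in(0,1)$ and rational weights $w_\nu$ in time $\poly(J,M)$, with the following property. Let $g$ be holomorphic on the strip $0<\Re s<1$, with $g(s)\in[-1,1]$ for $s\in(0,1)$. Suppose that $|g|\le B$ on the rectangle
\[
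\mathcal R=\{s:\ 2^{-J-1}\le\Re s\le1-2^{-J-1},\ |\Im s|\le1\}.
\]
Then $\left|\int_0^1g-\sum_\nu w_\nu g(s_\nu)\right|\le2^{1-J}+B\,2^{-M}$.
\end{lemma}

\begin{proof}
Take the intervals $[2^{-j-1},2^{-j}]$ for $1\le j<J$, and their reflections about $1/2$. Cut each into four equal pieces. These pieces cover $[2^{-J},1-2^{-J}]$, and the two uncovered ends contribute at most $2^{1-J}$ to the integral.

Consider a piece of length $\ell$. The disc of radius $2\ell$ about any of its points lies in $\mathcal R$. Cauchy's estimate gives $|g^{(M)}|/M!\le B(2\ell)^{-M}$ on the piece. Hence the polynomial interpolating $g$ at $M$ equally spaced points of the piece differs from $g$ there by at most $\ell^M B(2\ell)^{-M}=B2^{-M}$. The rule is obtained by integrating these interpolating polynomials exactly.
\end{proof}

\subsection{The {\bf Integrate} procedure.}

If $m=0$, then $f$ is one algebraic number, which we approximate by bisection using Fact~\ref{fact:cad}(1). Let $m\ge1$. Write points as $(t,u)$ with $t\in[0,1]^{m-1}$ and $u\in[0,1]$, and let $\varphi(t,u,y)$ be the formula for the graph of $f$.

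Let $F(t,u,y)$ be the squarefree part of the product of the nonconstant polynomials in $\varphi$. At a point where $F\ne0$, the truth value of $\varphi$ is locally constant. A graph has empty interior, so
\[
F(t,u,f(t,u))=0\qquad\text{for all }(t,u)\in[0,1]^m.
\]
In particular $F$ has positive degree in $y$. Let $a(t,u)$ be its leading coefficient in $y$, and let
\[
E(t,u)=\mathrm{Res}_y(F,\partial_yF).
\]
Since $F$ is squarefree, $E$ is a nonzero polynomial. It is divisible by $a$. At every complex point where $E\ne0$, the polynomial $F(t,u,\cdot)$ has full degree and simple roots. Let $D=\deg_uE$, and let $c(t)$ and $c'(t)$ be the leading coefficients in $u$ of $E$ and of $a$.

When $c(t)\ne0$, let $Z_t$ consist of $0$, $1$, and those real parts of complex roots of $E(t,\cdot)$ that lie in $[0,1]$. A \emph{gap} is an open interval between consecutive points of $Z_t$. There are at most $D+1$ gaps, and we denote the $i$-th by $(\alpha_i(t),\beta_i(t))$.

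\begin{framed}
\noindent{\bf Integrate}

\smallskip
\noindent{\bf Input:} a semialgebraic $f:[0,1]^m\to[-1,1]$ with $m\ge1$; a precision $P$.

\noindent{\bf Output:} a rational number within $2^{-P}$ of $\int f$.
\begin{enumerate}
\item Compute $F,E,c,c'$, and set $J=P+1+\lceil\log_2(D+5)\rceil$.
\item Using Lemma~\ref{lem:anti}, choose $\eta=2^{-\poly}$ such that
$G=\{t\in[0,1]^{m-1}:c(t)\ne0,\ |c'(t)|\ge\eta\}$
has measure at least $1-2^{-J}$.
\item Let $B$ be the bound in Claim~\ref{clm:extend}. Compute the rule $(s_\nu,w_\nu)$ of Lemma~\ref{lem:rule} with $M=J+\lceil\log_2B\rceil$.
\item For each $i\le D+1$ and each $\nu$, compute a formula for
\[
f_{i,\nu}(t)=(\beta_i-\alpha_i)\,f\big(t,\alpha_i+(\beta_i-\alpha_i)s_\nu\big).
\]
Here $f_{i,\nu}(t)$ is defined to be $0$ unless $t\in G$ and the $i$-th gap exists and has length at least $2^{-J}$.
\item Recursively integrate the functions $f_{i,\nu}:[0,1]^{m-1}\to[-1,1]$, and output $\sum_{i,\nu}w_\nu\int f_{i,\nu}$ with total error at most $2^{-P-1}$.
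\end{enumerate}
\end{framed}

\begin{claim}\label{clm:extend}
There is a bound $2\le B\le2^{\poly}$ such that the following holds for every $t\in G$ and every gap $(\alpha,\beta)$ of length at least $2^{-J}$. The function $g(s)=f(t,\alpha+(\beta-\alpha)s)$ extends holomorphically to $0<\Re s<1$, and $|g|\le B$ on $\mathcal R$.
\end{claim}

\begin{proof}
The polynomial $E(t,\cdot)$ has no zero in the strip $\alpha<\Re u<\beta$. The strip is simply connected, so on it the roots of $F(t,u,\cdot)$ form disjoint holomorphic branches. Over $(\alpha,\beta)$ each branch is real everywhere or nowhere, since the roots are simple and the coefficients are real.

We show that $f(t,\cdot)$ follows a single branch. At each point of a real branch, exactly one irreducible factor of $F$ vanishes. Indeed, factors not involving $y$ divide $a$ and so are nonzero, and two vanishing factors involving $y$ would give a multiple root. By connectedness, the same factor vanishes along the whole branch and all other factors have constant sign. So $\varphi$ has a constant truth value along each real branch. Since $\varphi$ defines the graph of $f$, it holds on exactly one of them. This gives the extension.

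Now let $s\in\mathcal R$ and $u=\alpha+(\beta-\alpha)s$. Then $|u|\le2$, and $u$ is at distance at least $2^{-2J-1}$ from the complement of the strip. The roots of $a(t,\cdot)$ are roots of $E(t,\cdot)$, so they lie in that complement. Therefore
\[
|a(t,u)|\ge\eta\,2^{-(2J+1)D}.
\]
All coefficients of $F(t,u,\cdot)$ have modulus at most $2^{\poly}$. Cauchy's bound on the roots of a polynomial gives $|g(s)|\le1+2^{\poly}/|a(t,u)|\le2^{\poly}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:integrate}.}

We use induction on $m$. Fix $t\in G$. The gaps shorter than $2^{-J}$ contribute at most $(D+1)2^{-J}$ to $\int f(t,u)\,du$. On each remaining gap, Claim~\ref{clm:extend} and Lemma~\ref{lem:rule} bound the quadrature error by $3\cdot2^{-J}$ times the length of the gap. The points $t\notin G$ contribute at most $2^{-J}$. Hence
\[
\Big|\int f-\sum_{i,\nu}w_\nu\int f_{i,\nu}\Big|\le(D+5)2^{-J}\le2^{-P-1},
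\]
which proves correctness.

For the running time, the set $\{(t,u):c(t)\ne0,\ u\in Z_t\}$ is defined with one quantified variable, namely the imaginary part of the root. Fact~\ref{fact:cad}(1,2) gives formulas for $\alpha_i$ and $\beta_i$, and then for $f_{i,\nu}$, in polynomial time. There are polynomially many pairs $(i,\nu)$, and $|w_\nu|\le2^{\poly}$. So Step~5 makes polynomially many calls in dimension $m-1$, each of polynomial size and polynomial precision. The recursion has fixed depth $m$. \qed

\section{Reducing $k$ quadratics to an integral in fixed dimension}\label{sec:reduce}

In this section we prove the additive form of our result.

\begin{theorem}\label{thm:additive}
Fix $k$. Given $q_1,\dots,q_k$, a formula $\psi$, a univariate rational polynomial $h$, a rational $R>0$ and $P$, one can compute
\[
I=\int_{\|x\|^2\le R}h(\|x\|^2)\,\one_\psi(\Phi(x))\,dx
\]
within $2^{-P}$ in deterministic polynomial time.
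\end{theorem}

\subsection{Quadratic forms on the sphere, with Cauchy noise.}

Fix $K$ and let $N\ge2K+2$. Let $A_1,\dots,A_K$ be symmetric rational $N\times N$ matrices. Put $Q(z)=(z^TA_jz)_{j\le K}$ and $A(t)=\sum_jt_jA_j$. Let $z$ be uniform on the unit sphere of $\R^N$, and let $\xi$ be an independent vector of $K$ independent standard Cauchy variables. For a rational $\delta>0$ define
\[
Y=Q(z)+\delta\xi,\qquad
\Delta(t,y)=\det\big((1+2\delta\|t\|_1+2i\,t\cdot y)\,\mathrm{Id}-2iA(t)\big).
\]

\begin{lemma}\label{lem:density}
There is a continuous $\phi:\R^{2K}\to\mathbb C$ with $\phi^2\Delta=1$, $\phi(0,0)=1$ and $|\phi(t,y)|\le(1+2\delta\|t\|_1)^{-N/2}$, such that $Y$ has density
\[
\rho(y)=\frac{(N-2)(N-4)\cdots(N-2K)}{(2\pi)^K}\int_{\R^K}\Re\phi(t,y)\,dt .
\]
\end{lemma}

\begin{proof}
The characteristic function of $\delta\xi$ is $e^{-\delta\|t\|_1}$. Thus, for every $s>0$,
\[
(2\pi)^K\rho(y)=\E_z\int e^{-\delta\|t\|_1+it\cdot(Q(z)-y)}\,dt
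=s^K\,\E_z\int e^{-s\delta\|t\|_1+is\,t\cdot(Q(z)-y)}\,dt,
\]
where the second equality substitutes $st$ for $t$. Divide by $s^K$ and average over an independent $s\sim\chi^2_N$. The vector $G=\sqrt s\,z$ is a standard Gaussian, so
\[
(2\pi)^K\rho(y)\,\E[s^{-K}]=\int\phi(t,y)\,dt,\qquad
\phi(t,y):=\E\,e^{-(\delta\|t\|_1+it\cdot y)\|G\|^2+iG^TA(t)G}.
\]
Fubini's theorem applies because the integral of the modulus is $(2/\delta)^K\E[s^{-K}]$, and
\[
\E[s^{-K}]=\frac1{(N-2)(N-4)\cdots(N-2K)}<\infty.
\]
The function $\phi$ is continuous by dominated convergence. If $\mu_1,\dots,\mu_N$ are the eigenvalues of $A(t)$, then diagonalizing $A(t)$ gives
\[
\phi(t,y)=\prod_{l=1}^N\big(1+2\delta\|t\|_1+2i\,t\cdot y-2i\mu_l\big)^{-1/2}.
\]
This yields $\phi^2\Delta=1$ and the bound on $|\phi|$. Since $\rho$ is real, we may take real parts.
\end{proof}

\begin{lemma}\label{lem:smoothed}
Let $W:\R^K\to\R$ be semialgebraic, bounded by $2^{\poly}$, and supported in a box of side $2^{\poly}$ about the origin. Given the $A_j$, $\delta$, $W$ and $P$, one can compute $\E[W(Y)]$ within $2^{-P}$ in polynomial time.
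\end{lemma}

\begin{proof}
On each of the $2^K$ orthants for $t$, the function $\Delta$ is a polynomial of degree at most $2N$ in $2K$ variables, and we can compute it. The set
\[
\{(t,y,\zeta)\in\R^{2K}\times\mathbb C:\ \zeta^2\Delta(t,y)=1\}
\]
is the union of the graphs of $\phi$ and $-\phi$. These graphs are closed, connected and disjoint. So the graph of $\phi$ is the connected component containing $(0,0,1)$. By Fact~\ref{fact:cad} we obtain a formula for it, and then one for $W(y)\Re\phi(t,y)$.

Since $N/2\ge K+1$, for every $y$ and every $\Theta>0$ we have
\[
\int_{\|t\|_\infty>\Theta}|\phi(t,y)|\,dt\le\int_{\|t\|_\infty>\Theta}(2\delta\|t\|_\infty)^{-K-1}\,dt=\frac{K}{2\delta^{K+1}\Theta}.
\]
Hence truncating $t$ at a suitable $\Theta=2^{\poly}$ changes $\E[W(Y)]=\int W\rho$ by at most $2^{-P-1}$. Apply Theorem~\ref{thm:integrate} in dimension $2K$ to the truncated integral.
\end{proof}

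\subsection{Proof of Theorem~\ref{thm:additive}.}

Add the atom $R-v_0\ge0$ to $\psi$, and substitute $\lambda x$ for $x$, where $\lambda=2^{\poly}$ is an integer with $\lambda^2\ge R$. This multiplies the integral by a known factor. So we may assume that the integral is over all of $\R^n$ and that $\psi(\Phi(x))$ implies $\|x\|\le1$. Put $K=k+1$ and $N=n+1$. If $N<2K+2$, then $n$ is bounded and Theorem~\ref{thm:integrate} applies directly. Assume from now on that $N\ge2K+2$.

\paragraph{Passing to the sphere.}
Let $z=(z_0,z')$ be uniform on the unit sphere of $\R^{N}$, and let $x=z'/z_0$. The vector $x$ has the multivariate Cauchy density $\kappa(1+\|x\|^2)^{-N/2}$, where $\kappa=\Gamma(N/2)/\pi^{N/2}$. The constant $\kappa$ lies between $2^{-\poly}$ and $2^{\poly}$ and is computable to polynomially many bits. The functions
\[
Q_0(z)=z_0^2,\qquad Q_j(z)=z_0^2\,q_j(z'/z_0)\quad(1\le j\le k)
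\]
are $K$ homogeneous quadratic forms in $z$. Define
\[
\Psi(y)=\Big(\frac1{y_0}-1,\frac{y_1}{y_0},\dots,\frac{y_k}{y_0}\Big),\qquad
H(u)=u^{-N/2}\,h(1/u-1).
\]
Then $Q_0(z)=(1+\|x\|^2)^{-1}$ and $\Psi(Q(z))=\Phi(x)$, and so
\begin{equation}\label{eq:sphere}
\kappa I=\E\big[H(Q_0(z))\,\one_\psi(\Phi(x))\big].
\end{equation}

\paragraph{Adding the noise.}
Let $p_i\ge0$ be the atoms of $\psi$, and let $F_i=p_i\circ\Phi\in\Z[x]$. Some $F_i$ may be identically zero, for instance when the $q_j$ are algebraically dependent. Noise would destroy such an atom, so we shift the thresholds. Let $\psi_\eta$ be $\psi$ with each atom replaced by $p_i+\eta\ge0$. Let $C=2^{\poly}$ bound all $|Q_j|$ on the sphere, and put
\[
\Omega=\{y:\tfrac13\le y_0\le2,\ |y_j|\le C+1\text{ for }j\ge1\},\qquad
W(y)=\begin{cases}H(y_0)\,\one_{\psi_\eta}(\Psi(y))&y\in\Omega,\\0&y\notin\Omega.\end{cases}
\]
Let $Y=Q(z)+\tau^2\xi$. By Lemma~\ref{lem:smoothed} we can compute $\E[W(Y)]$, so it suffices to prove the following.

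\begin{claim}
For every $P'$ there are $\eta,\tau\ge2^{-\poly(L,P')}$ such that $|\E[W(Y)]-\kappa I|\le2^{-P'}$.
\end{claim}

\begin{proof}
Let $\Omega'$ be the box defined like $\Omega$ but with $\frac16\le y_0\le2$. There is $\Lambda=2^{\poly(L)}$ such that, on $\Omega'$, we have $|H|\le\Lambda$, and $H$ and all $p_i\circ\Psi$ are $\Lambda$-Lipschitz for the sup norm. We require $\tau\le\min\{1/12,\eta/(2\Lambda)\}$. Consider two bad events.
\begin{enumerate}
\item[(a)] $\|Y-Q(z)\|_\infty>\tau$. This has probability at most $K\tau$.
\item[(b)] $\|x\|^2\le3$, and $|F_i(x)|\le2\eta$ for some $F_i$ that is not identically zero. By Lemma~\ref{lem:anti}, this has probability at most $2^{\poly(L)}\eta^{1/D}$, where $D\le\poly(L)$ bounds the degrees of the $F_i$.
\end{enumerate}
Suppose that neither occurs. If $Q_0(z)<1/4$, then $Y_0<1/3$ and $\|x\|>1$. In this case $W(Y)$ and the integrand in \eqref{eq:sphere} both vanish.

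Otherwise $\|x\|^2\le3$, and both $Q(z)$ and $Y$ lie in $\Omega'$. Then $|p_i(\Psi(Y))-F_i(x)|\le\eta/2$ for every $i$. Each $F_i(x)$ is either $0$ or larger than $2\eta$ in absolute value. In all cases
\[
p_i(\Psi(Y))+\eta\ge0\iff F_i(x)\ge0 .
\]
So $\psi_\eta(\Psi(Y))$ and $\psi(\Phi(x))$ have the same truth value. If both are false, both integrands vanish. If both are true, then $\|x\|\le1$, so $Q_0(z)\ge1/2$ and $Y\in\Omega$. The two integrands are then $H(Y_0)$ and $H(Q_0(z))$, which differ by at most $\Lambda\tau$.

Both integrands are always bounded by $\Lambda$. Therefore
\[
|\E[W(Y)]-\kappa I|\le\Lambda\tau+2\Lambda\big(K\tau+2^{\poly(L)}\eta^{1/D}\big).
\]
Choose $\eta$ first and then $\tau$.
\end{proof}

This completes the proof of Theorem~\ref{thm:additive}. \qed

\section{Proof of Theorem~\ref{thm:general}: Relative error and sampling}\label{sec:relative}

Theorem~\ref{thm:main} is the special case of Theorem~\ref{thm:general}(1) in which the atoms are $v_j\ge0$ and $\psi$ is a DNF for $g$.

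\subsection{A gap for the volume.}

\begin{lemma}\label{lem:gap}
If $S=\{x:\psi(\Phi(x))\}$ has positive volume, then it contains a ball of radius $2^{-\poly(L)}$ whose center has norm at most $2^{\poly(L)}$.
\end{lemma}

\begin{proof}
Let $F$ be the product of those atom polynomials $p_i$ for which $p_i\circ\Phi$ is not identically zero. Then $F$ has polynomial size, and the zero set of $F\circ\Phi$ is null. So $S$ meets some connected component $\mathcal C$ of $\{F\circ\Phi\ne0\}$. Every atom has a constant truth value on $\mathcal C$, so $\mathcal C\subseteq S$.

Projection to $x$ is a homeomorphism from $\{(x,v):v\,F(\Phi(x))=1\}$ onto $\{F\circ\Phi\ne0\}$. Apply Theorem~\ref{thm:gp} to this algebraic set, using the quadratic map $(x,v)\mapsto(\Phi(x),v)$ with $k+2$ components. We obtain $x^*\in\mathcal C$ with
\[
\|x^*\|\le2^{\poly(L)}\qquad\text{and}\qquad|F(\Phi(x^*))|\ge2^{-\poly(L)}.
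\]
The function $F\circ\Phi$ is $2^{\poly(L)}$-Lipschitz within distance $1$ of $x^*$. So it has no zero in a ball of radius $2^{-\poly(L)}$ about $x^*$, and this ball lies in $\mathcal C$.
\end{proof}

Write $V(R)=\vol(S\cap\{\|x\|^2\le R\})$. Adding the atom $R-v_0\ge0$ and applying Lemma~\ref{lem:gap} shows that $V(R)$ is either $0$ or at least $2^{-\poly}$, where the polynomial also counts the bit length of $R$. Theorem~\ref{thm:additive} with $h=1$ therefore decides whether $V(R)=0$, and otherwise gives $V(R)$ to relative error $\eps/4$. This proves part~(2) of Theorem~\ref{thm:general}.

\subsection{The {\bf Relative-Count} procedure.}

By Lemma~\ref{lem:gap} there is an integer $R_0=2^{\poly(L)}$ such that $\gamma(S)>0$ if and only if $V(R_0)>0$.

\begin{framed}
\noindent{\bf Relative-Count}

\smallskip
\noindent{\bf Input:} $q_1,\dots,q_k$, a formula $\psi$, and $\eps$.

\noindent{\bf Output:} ``zero'' if $\gamma(S)=0$, and otherwise a number within $\eps$ of $\ln\gamma(S)$.
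\begin{enumerate}
\item If $V(R_0)=0$, output ``zero''. Otherwise use binary search to find the least integer $r\ge1$ with $V(r)>0$.
\item Choose integers $U,d\le\poly$ as described below. Let $h(v)$ be the degree-$d$ Taylor polynomial of $e^{-(v-r)/2}$ at $v=r$. Define
\[
w(x)=h(\|x\|^2)\cdot\one\big[x\in S,\ r-1\le\|x\|^2\le r+U\big].
\]
\item Use Theorem~\ref{thm:additive} to compute $\tilde I$ within $\eps V(r)/16$ of $\int w$.
\item Output $\ln\tilde I-r/2-(n/2)\ln(2\pi)$, evaluated within $\eps/2$.
\end{enumerate}
\end{framed}

\noindent\emph{Proof of Theorem~\ref{thm:general}(1).}
Let $w^*(x)=e^{-(\|x\|^2-r)/2}\,\one_S(x)$ and $I^*=\int w^*$. Then
\[
\gamma(S)=(2\pi)^{-n/2}e^{-r/2}I^*,\qquad I^*\ge V(r)\ge2^{-\poly(L)}.
\]
By the choice of $r$, the part of $S$ with $\|x\|^2<r-1$ is null. For the part with $\|x\|^2>r+U$, sum over shells and bound the volume of each ball by that of its circumscribed cube:
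\[
\int_{\|x\|^2>r+U}w^*\le\sum_{j\ge U}e^{-j/2}\big(4(r+j+1)\big)^{n/2}\le9\,(8nr)^{n/2}e^{-U/4}.
\]
The last step uses $r+j+1\le r(j+2)$ and $(j+2)^{n/2}e^{-j/4}\le e^{1/2}(2n)^{n/2}$. Since $\log r\le\poly(L)$, some $U\le\poly$ makes this at most $\eps V(r)/16$.

For $d\ge3U$ and $|v-r|\le U$, Taylor's theorem gives $|h(v)-e^{-(v-r)/2}|\le e^{U/2}2^{-d}$. The support of $w$ has volume at most $(4(r+U))^{n/2}\le2^{\poly}$. So some $d\le\poly$ ensures that $0<h\le2$ on $[r-1,r+U]$ and that
\begin{equation}\label{eq:w}
\int|w-w^*|\le\eps I^*/8 .
\end{equation}
It follows that $|\tilde I-I^*|\le\eps I^*/4$, and hence $|\ln\tilde I-\ln I^*|\le\eps/2$. The procedure makes polynomially many calls to Theorem~\ref{thm:additive}, each of polynomial size. \qed

\subsection{Sampling.}

We use the standard reduction from sampling to counting \cite{JVV86}. Confining the coordinates already sampled to intervals would increase the number of quadratics, so we fix them to grid values instead.

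\medskip
\noindent\emph{Proof of Theorem~\ref{thm:general}(3).}
Take $w$ as above. Let $\pi_j$ round the first $j$ coordinates down to multiples of $\theta$, and put $w_j=w\circ\pi_j$. All the $w_j$ are supported in one ball of radius $2^{\poly}$.

On this ball, $h(\|x\|^2)$ and the polynomials $p_i\circ\Phi$ that define the support of $w$ are $2^{\poly}$-Lipschitz. So $|w_j(x)-w(x)|\le2^{\poly}\theta$, unless some $p_i\circ\Phi$ that is not identically zero has absolute value at most $2^{\poly}\theta$ at $x$. By Lemma~\ref{lem:anti},
\[
\int|w_j-w|\le2^{\poly}\,\theta^{1/D},
\]
where $D\le\poly$ bounds the degrees and neither polynomial depends on $\theta$. Let $\mu_j$ be the probability measure with density proportional to $w_j$. Since $\int w\ge2^{-\poly}$, we can choose $\theta=2^{-\poly}$ so that each $\mu_j$ is within $\eps/(8(n+1))$ of $\mu_0$ in total variation. By \eqref{eq:w}, $\mu_0$ is within $\eps/4$ of the conditioned Gaussian.

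Suppose that $a_1,\dots,a_j\in\theta\Z$ have been chosen. Choose $a_{j+1}\in\theta\Z$ with probability proportional to the integral of $w(a_1,\dots,a_j,\cdot)$ over $a_{j+1}\le x_{j+1}<a_{j+1}+\theta$. If all these integrals vanish, choose arbitrarily. Let $\mathcal A_j$ be the law of the first $j$ rounded coordinates under $\mu_j$. The step just described maps $\mathcal A_j$ to the law of the first $j+1$ rounded coordinates under $\mu_j$. That law is within $\eps/(4(n+1))$ of $\mathcal A_{j+1}$. So the final output is within $\eps/4$ of $\mathcal A_n$, and within $3\eps/4$ of the target law.

Each $a_{j+1}$ is chosen by bisection, using polynomially many biased coins. The bias of a coin is a ratio of two integrals covered by Theorem~\ref{thm:additive}, with $x_{j+1}$ as one additional polynomial. Compute these integrals within $2^{-2P}$. Whenever the denominator is at least $2^{-P}$, the bias is accurate to $O(2^{-P})$. There are $2^{\poly}$ states of the bisection, so the states with a smaller denominator have total $\mu_j$-probability at most $2^{\poly}2^{-P}$. A polynomial $P$ keeps the total additional error below $\eps/4$. \qed

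\section{Hardness beyond a fixed number of quadratics: Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

\subsection{Many quadratics.}

We are given lists $\mathcal L_1,\dots,\mathcal L_\ell$ of integers in $[-T,T]$, and must decide whether one can pick an element of each list so that the sum is zero. For unbounded $\ell$ this contains Subset Sum. P\u{a}tra\c{s}cu and Williams \cite{PW10} showed that an algorithm with exponent $o(\ell)$ would refute the Exponential Time Hypothesis.

For each $r\le\ell$, introduce a variable $s_r$ and variables $x_{r,a}$ for $a\in\mathcal L_r$. With $\eta=(20\ell(T+1))^{-2}$, impose
\[
\Big|\sum_{a}a^jx_{r,a}^2-s_r^j\Big|\le\eta\quad(r\le\ell,\ j=0,1,2),\qquad\Big|\sum_rs_r\Big|\le\frac14 .
\]
These are $6\ell+2$ inequalities of degree at most $2$.

Suppose that $(a_r)$ has sum zero. Set $s_r=a_r$, set $x_{r,a_r}=1$, and set the other variables to $0$. This point satisfies all the inequalities strictly, so $p>0$.

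Conversely, every solution has $|s_r|\le2T+1$. Expanding the square gives
\[
\sum_a(a-s_r)^2x_{r,a}^2\le\eta(1+|s_r|)^2,\qquad\text{while}\qquad\sum_ax_{r,a}^2\ge1-\eta .
\]
So some $a_r\in\mathcal L_r$ is within $1/(7\ell)$ of $s_r$. The integer $\sum_ra_r$ then has absolute value less than $1$, and so it is zero. This proves part~(1).

\subsection{One cubic.}

We use Nesterov's cubic \cite{Nes03}. Let $(V,E)$ be a graph with clique number $\omega\ge2$. Put $n=|V|+|E|$ and
\[
f(u,v)=\sum_{ij\in E}u_iu_jv_{ij},\qquad x=(u,v)\in\R^n.
\]
The Motzkin--Straus theorem \cite{MS65} says that the maximum of $\sum_{ij\in E}u_i^2u_j^2$ over unit vectors $u$ is $(1-1/\omega)/2$. By Cauchy--Schwarz, the maximum of $f$ on the unit sphere is therefore
\[
\sigma=\sqrt{\tfrac2{27}(1-1/\omega)}>\tfrac16 .
\]
Cauchy--Schwarz also gives $\|\nabla f(x)\|\le\|x\|^2$.

Let $q=f-n^{12}$, let $p=\Pr[q\ge0]$, and let $\rho=(n^{12}/\sigma)^{1/3}=\Theta(n^4)$. If $q(x)\ge0$ then $\|x\|\ge\rho$. Gaussian concentration gives $p\le e^{-(\rho-\sqrt n)^2/2}$.

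For a lower bound, let $x^*$ maximize $f$ on the unit sphere. On the ball of radius $1/8$ about $(\rho+1)x^*$,
\[
f\ge\sigma(\rho+1)^3-(\rho+2)^2/8\ge\sigma\rho^3=n^{12}.
\]
Hence $p\ge n^{-O(n)}e^{-(\rho+2)^2/2}\ge2^{-\poly(n)}$. Together the two bounds give
\[
\sqrt{-2\ln p}=\rho\pm O(n).
\]
Distinct values of $\omega$ give values of $\rho$ that differ by $\Omega(n^2)$. So for large $n$, a factor-$2$ approximation to $p$ determines the clique number. This proves part~(2). \qed

\end{document}
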